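\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}

\title{Sandwiches and Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract:} Let $J$ be a finitely generated graded Jordan algebra, and let $\fsl_2(J)$ be the universal central extension of its Tits-Kantor-Koecher algebra. Lau and Mathieu showed that a graded Weyl module for $\fsl_2(J)$ is finite dimensional whenever its top weight space is. Their argument rests on Zelmanov's theorem on Jordan nil algebras of bounded index. We give a short proof from first principles, which includes a proof of Zelmanov's theorem in characteristic zero. The one commutation formula that we need also yields their dominance criterion.
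\end{small}

\section{Introduction}

Let $J$ be a unital Jordan algebra over a field $k$ of characteristic $0$. The construction of Tits \cite{T} attaches a Lie algebra to $J$, and its universal central extension $\fsl_2(J)$ was described by Allison and Gao \cite{AG}. In \cite{LM1}, Lau and Mathieu studied the $\fsl_2(J)$-modules whose weights, relative to $\fsl_2(k)$, lie between $-n$ and $n$. The weight $n$ subspace $M$ of such a module is called a {\it dominant $J$-space of level $n$}. Among the modules of this kind generated by $M$ there is a largest one, the {\it Weyl module} $\Delta(M)$.

Our purpose is to give an elementary and complete proof of their finiteness theorem \cite[Theorem~C]{LM1}. It is proved below as Theorem \ref{weyl-thm}.

\bigskip

\noindent
{\bf Theorem A.} {\em Let $J=\bigoplus_{i\geq0}J_i$ be a finitely generated graded Jordan algebra with $J_0=k1$, and let $M$ be a $\Z$-graded dominant $J$-space of level $n$. Then $\Delta(M)$ is finite dimensional if and only if $M$ is.}

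\bigskip

The proof in \cite{LM1} uses Garland's formula \cite{Ga} to reduce the problem to Zelmanov's theorem that Jordan nil algebras of bounded index are locally nilpotent \cite{Z1}. The finiteness results of the sequel \cite{LM2} depend on the same theorem. Some form of it is unavoidable, since Theorem A implies its graded case (Remark \ref{converse}). We therefore keep the idea of the reduction and prove the nil theorem as well, in the following form (Theorem \ref{nil-thm}).

\bigskip

\noindent
{\bf Theorem B.} {\em Let $J$ be a finitely generated unital Jordan algebra. Suppose that $J=k1+N$, where $N$ is a subspace such that $a^m=0$ for all $a\in N$ and some fixed $m\geq1$. Then $J$ is finite dimensional.}

\bigskip

The proof is an induction on $m$, carried out inside $\fsl_2(J)$. An element $x$ of a Lie algebra is a {\it sandwich} if $(\ad x)^2=0$. Differentiating the identity $a^m=0$ shows that $e\otimes a^{m-1}$ is a sandwich. The sandwiches span an ideal, which has finite codimension by induction. A lemma on words then shows that the whole Lie algebra is finite dimensional.

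Every one of these steps is proved here. Apart from the construction of $\fsl_2(J)$, we assume only the power associativity of $J$, the Poincar\'e-Birkhoff-Witt theorem and elementary $\fsl_2$-theory. No radical theory, structure theory or special Jordan algebras are needed. Unlike Zelmanov's theorem, the argument is confined to characteristic zero.

The ideas behind these steps have a long history. Sandwiches are due to Kostrikin \cite{Ko}, and their use for Jordan algebras, through absolute zero divisors and the Tits-Kantor-Koecher construction, is due to Zelmanov \cite{Z2,Z3}. Theorem \ref{sandwich-thm} is the theorem of Kostrikin and Zelmanov \cite{KZ}, and we derive it from regular words as Chanyshev did \cite{Ch}. Lemma \ref{word-lemma} is also known. It is associated with Backelin (see \cite{Uf}), and it appears as \cite[Theorem~3.1.10]{VL}; see also \cite[Section~3]{HT}. We include a brief proof by compactness, for which no priority is claimed. Proposition \ref{extension-prop} combines Grishkov's result on the ideal generated by a sandwich in characteristic zero \cite{Gr} with a finite generation argument familiar from Engel Lie algebras \cite{Ko}. The contribution of this note is the short route through these ideas to Theorem A.

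In place of Garland's formula we use a single commutation rule. It also gives the other main result of Lau and Mathieu \cite[Theorem~B]{LM1}, proved below as Theorem \ref{dominance-thm}. For a partition $\sigma=(\sigma_1,\ldots,\sigma_\ell)$ of $n+1$, let $C_\sigma$ be the corresponding conjugacy class of $S_{n+1}$, and put $\rho_\sigma(a)=\rho(a^{\sigma_1})\cdots\rho(a^{\sigma_\ell})$, where $\rho(a)$ is the action of $h\otimes a$.

\bigskip

\noindent
{\bf Theorem C.} {\em A nonzero $J$-space $(M,\rho)$ of level $n\in\Z_+$ is dominant if and only if}
$$\sum_{\sigma\,\vdash\,n+1}\sgn(\sigma)\,|C_\sigma|\,\rho_\sigma(a)=0\qquad\hbox{\em for all }a\in J.$$

\section{Bounded weight modules}

Throughout, $k$ is any field of characteristic zero, $J$ is a unital Jordan algebra over $k$, and $\{e,f,h\}$ is the standard basis of $\fsl_2(k)$. Powers in $J$ are unambiguous, since Jordan algebras are power associative \cite[Chapter~I]{Ja}.

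\subsection{The Lie algebra $\fsl_2(J)$}

Let $\{J,J\}$ be the quotient of $\bigwedge^2J$ by the span of the elements $a\wedge a^2$, and let $\{a,b\}$ be the class of $a\wedge b$. The Lie algebra $\fG=\fsl_2(J)$ is the space $(\fsl_2(k)\otimes J)\oplus\{J,J\}$ with bracket
\begin{enumerate}
\item[(R1)] $[x(a),y(b)]=[x,y](ab)+\kappa(x,y)\{a,b\}$,
\item[(R2)] $[\{a,b\},x(c)]=x(\partial_{a,b}\,c)$,
\item[(R3)] $[\{a,b\},\{c,d\}]=\{\partial_{a,b}\,c,d\}+\{c,\partial_{a,b}\,d\}$.
\end{enumerate}
Here $x(a)=x\otimes a$ and $\partial_{a,b}\,c=a(bc)-b(ac)$. The invariant form $\kappa$ is normalized by $\kappa(h,h)=4$ and $\kappa(e,f)=2$. We abbreviate $x(1)$ to $x$. The algebra $\fG$ is graded by
$$\fG_{-1}=f\otimes J,\qquad \fG_0=(h\otimes J)\oplus\{J,J\},\qquad \fG_1=e\otimes J.$$

Linearizing $\{a,a^2\}=0$ gives $\{a,bc\}+\{b,ca\}+\{c,ab\}=0$. Hence $\{1,a\}=0$ and $\{a^{i+1},a^j\}=\{a^i,a^{j+1}\}+\{a,a^{i+j}\}$. It follows that $\{a^i,a^{s-i}\}=i\{a,a^{s-1}\}$ for $s\geq 1$ and $0\leq i\leq s$. Taking $i=s$, we conclude that
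\begin{equation}\label{powers}
\{a^i,a^j\}=0\qquad\hbox{for all }i,j\geq0.
\end{equation}
By (R2), the multiplications by $a^i$ and $a^j$ therefore commute. From (R1) we also obtain
\begin{equation}\label{generation}
[e(a),f]=h(a),\qquad \fG_{-1}=(\ad f)^2\,\fG_1,\qquad \fG_0=[\fG_1,\fG_{-1}].
\end{equation}

\subsection{$J$-spaces and Weyl modules}

A {\it $J$-space} is a vector space $M$ with a linear map $\rho:J\to\End(M)$ such that
$$[\rho(a),\rho(a^2)]=0\qquad\hbox{and}\qquad[[\rho(a),\rho(b)],\rho(c)]=4\rho(\partial_{a,b}\,c).$$
This is the same thing as a $\fG_0$-module, with $h(a)$ acting as $\rho(a)$ and $\{a,b\}$ as $\frac14[\rho(a),\rho(b)]$. Indeed, the first identity makes the action of $\{a,b\}$ well defined, and the second gives (R2) and (R3). The $J$-space has {\it level} $n$ if $\rho(1)=n$. When $J$ is graded, a {\it grading} of $M$ is one for which $\rho(J_i)$ raises degrees by $i$.

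For a $\fG$-module $X$, let $X_j$ be the $j$-eigenspace of $h$. We call $X$ {\it bounded of level $n$} if $X=\bigoplus_{|j|\leq n}X_j$ and $X_n\neq0$. The $J$-spaces of the form $X_n$ are said to be {\it dominant}.

Given a $J$-space $M$ of level $n\in\Z_+$, let $\fG_1$ act on it by zero, and put
$$V(M)=\cU(\fG)\otimes_{\cU(\fG_0\oplus\fG_1)}M=\bigoplus_{\ell\geq0}S^\ell(\fG_{-1})\otimes M.$$
The summand of index $\ell$ has weight $n-2\ell$. The {\it Weyl module} $\Delta(M)$ is the quotient of $V(M)$ by the submodule generated by the summands with $\ell>n$. If $X$ is bounded of level $n$, then any map of $J$-spaces $M\to X_n$ extends uniquely to a $\fG$-module map $\Delta(M)\to X$. In particular, $\Delta(M)_n=M$ when $M$ is dominant.

\subsection{A commutation formula}

\begin{lemma}\label{commutation-lemma}
Let $v\in M$ and $a\in J$, and write $f_i=f(a^i)$. In $V(M)$ we have
\begin{equation}\label{rule}
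e(a)f_{i_1}\cdots f_{i_\ell}\,v=\sum_p\Big(\prod_{s\neq p}f_{i_s}\Big)\rho(a^{i_p+1})\,v\;-\;\sum_{p\neq q}f_{i_p+i_q+1}\Big(\prod_{s\neq p,q}f_{i_s}\Big)v,
\end{equation}
where the second sum is over ordered pairs. If $\rho(a^i)=0$ for all $i\geq1$, then
\begin{equation}\label{merge}
e(a)^nf^{n+1}v=(-1)^n\,n!\,(n+1)!\,f(a^n)\,v.
\end{equation}
\end{lemma}

\noindent
{\bf Proof.} Move $e(a)$ to the right until it kills $v$. By (\ref{powers}), passing $f_{i_p}$ produces $h(a^{i_p+1})$. Move this element to the right in turn. Passing $f_{i_q}$, for $q>p$, produces $-2f_{i_p+i_q+1}$. This proves (\ref{rule}).

If all the $\rho(a^i)$ with $i\geq 1$ vanish, only the second sum remains. Then $e(a)$ replaces a monomial with $\ell$ factors by minus a sum of $\ell(\ell-1)$ monomials, each with one factor fewer and with index sum larger by one. Applying this $n$ times to $f_0^{n+1}v$ gives (\ref{merge}).\qed

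\subsection{Dominant $J$-spaces}

The next theorem is not used in the proof of Theorem A.

\begin{theorem}\label{dominance-thm}
A nonzero $J$-space $(M,\rho)$ of level $n\in\Z_+$ is dominant if and only if $\sum_{\sigma\vdash n+1}\sgn(\sigma)|C_\sigma|\rho_\sigma(a)=0$ for all $a\in J$.
\end{theorem}

\noindent
{\bf Proof.} Let $Z\subseteq V(M)$ be the submodule generated by $f^{n+1}M$. As $\ad f$ is nilpotent, the vectors of $V(M)/Z$ killed by a power of $f$ form a submodule, and it contains the image of $M$. So both $e$ and $f$ act locally nilpotently on $V(M)/Z$. The weights of $V(M)/Z$ are then symmetric about $0$, and hence lie in $[-n,n]$. Thus $V(M)/Z=\Delta(M)$, and $M$ is dominant exactly when $Z_n=0$.

By the Poincar\'e-Birkhoff-Witt theorem, $Z=\cU(\fG_{-1})\,\cU(\fG_0)\,\cU(\fG_1)f^{n+1}M$. Since no weight exceeds $n$, this gives $Z_n=\cU(\fG_0)\,\fG_1^{n+1}f^{n+1}M$. The space $\fG_1^{n+1}=S^{n+1}(\fG_1)$ is spanned by the powers $e(a)^{n+1}$. It therefore suffices to show that, for $v\in M$,
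\begin{equation}\label{cycles}
e(a)^{n+1}f^{n+1}v=(n+1)!\sum_{\sigma\,\vdash\,n+1}\sgn(\sigma)\,|C_\sigma|\,\rho_\sigma(a)\,v.
\end{equation}

Consider the directed graphs on $\{1,\ldots,n+1\}$, loops allowed, in which at most one arrow enters and at most one arrow leaves each vertex. Their components are paths and cycles. Attach $(-1)^if(a^i)$ to a path with $i\geq0$ arrows, and $(-1)^{j-1}\rho(a^j)$ to a cycle of length $j$. The $\rho(a^j)$ commute by (\ref{powers}). Attach to a graph the product of these factors applied to $v$, with the cycles acting first.

The graph without arrows gives $f^{n+1}v$. Formula (\ref{rule}) says that $e(a)$ acts by adding one arrow in all possible ways, either closing a path into a cycle or joining two paths. After $n+1$ steps, the graph of each permutation has been obtained $(n+1)!$ times, once for each ordering of its arrows. This is (\ref{cycles}).\qed

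\section{Sandwiches and nil Jordan algebras}

\subsection{Regular words}

We consider words in the letters $1,\ldots,r$, and compare words of equal length, finite or infinite, lexicographically. A {\it factor} is a block of consecutive letters. A {\it border} of $u$ is a nonempty word, shorter than $u$, which is both a prefix and a suffix of $u$.

The {\it regular} words are defined recursively. Letters are regular, and $uv$ is regular whenever $u$ and $v$ are regular and $uv>vu$. These are the words of Lyndon and Shirshov, but we use nothing beyond this definition. Choosing one such factorization for each regular word of length at least $2$, and setting $[uv]=[[u],[v]]$, we attach to each regular word $u$ an iterated commutator $[u]$ of letters in the free associative algebra. By induction,
\begin{equation}\label{leading}
[u]=u+\hbox{a linear combination of smaller words of the same length}.
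\end{equation}

\begin{lemma}\label{word-lemma}
Let $W$ be an infinite set of finite words which is closed under taking factors. Then $W$ contains a word $uvu$, where $u$ is regular and $v$ is regular or empty.
\end{lemma}

\noindent
{\bf Proof.} The right-infinite words with all their factors in $W$ form a nonempty compact set. It is stable under the shift $T$, which deletes the first letter. By Zorn's lemma, it contains a minimal nonempty closed $T$-stable subset $\Omega$. Let $w$ be the largest element of $\Omega$, and let $p_\ell$ be its prefix of length $\ell$. Then:
\begin{enumerate}
\item[(i)] every factor of $w$ of length $\ell$ is at most $p_\ell$, since $T^iw\leq w$ for all $i$;
\item[(ii)] every $p_\ell$ occurs again later in $w$, since $\{T^iw:i\geq1\}$ is dense in $\Omega$.
\end{enumerate}

We first check that {\it a nonempty prefix $u$ of $w$ without borders is regular}. Write $u=u_1\cdots u_s$ with regular $u_i$ and with $s$ minimal, and suppose that $s>1$. By minimality, $u_iu_{i+1}\leq u_{i+1}u_i$ for all $i<s$. The relation $yz\leq zy$ on nonempty words is transitive: if words are read as integers in base $b=r+1$, it says that $y/(b^{|y|}-1)\leq z/(b^{|z|}-1)$. Hence $u_1u_i\leq u_iu_1$ for all $i$, and moving $u_1$ to the end gives $u\leq u_2\cdots u_su_1$. But $u_2\cdots u_s$ is not a border, so by (i) it is strictly smaller than the prefix of $u$ of the same length. This is a contradiction.

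Now let $A_\ell$ be the set of letters $\alpha$ for which $\alpha p_\ell$ is a factor of $w$. These finite sets decrease with $\ell$, so we may fix $\ell\geq1$ from which on they are constant. Using (ii), write
$$w=v\,\alpha\,p_\ell\cdots,$$
where $\alpha$ is a letter and $v$ is as short as possible. Since $\alpha\in A_\ell$, the word $\alpha p_j$ is a factor of $w$ for every $j$. In particular, $\alpha v\alpha$ is a factor of $w$. If $v$ is empty or has no border, we are done.

Otherwise, let $u$ be the shortest border of $v$. It is a prefix of $w$ without borders, so it is regular. Moreover $|u|<\ell$, for otherwise the suffix $u$ of $v$ would begin an earlier repetition of $p_\ell$. Thus $u$ is both a suffix of $v$ and a prefix of $p_\ell$, and $u\alpha u$ is a factor of $w$.\qed

\subsection{Sandwiches}

Let $x$ be a sandwich in a Lie algebra $\fg$, let $y\in\fg$, and put $X=\ad x$ and $Y=\ad y$. Then $X^2=0$, and $0=\ad[x,[x,y]]=-2XYX$. If $y$ is also a sandwich, it follows that $(XY-YX)^2=0$. So the bracket of two sandwiches is a sandwich.

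\begin{theorem}[Kostrikin-Zelmanov]\label{sandwich-thm}
Finitely many sandwiches $x_1,\ldots,x_r$ of $\fg$ generate a finite-dimensional subalgebra.
\end{theorem}

\noindent
{\bf Proof.} Evaluate words in $\End(\fg)$ by sending the letter $i$ to $\ad x_i$. Call a word {\it reduced} if its value is not in the span of the values of the smaller words of the same length. Factors of reduced words are reduced.

If $u$ is regular, then $[u]$ evaluates to $\ad x$ for some sandwich $x$. Hence $[u][u]$ and $[u][v][u]$ evaluate to $0$ for all regular $u$ and $v$. By (\ref{leading}), neither $uu$ nor $uvu$ is reduced. Lemma \ref{word-lemma} now shows that there are only finitely many reduced words.

The values of the words of a given length are spanned by those of the reduced words of that length. So all long products of the $\ad x_i$ vanish, and therefore so do all long commutators in the $x_i$.\qed

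\begin{proposition}\label{extension-prop}
Let $\fg$ be a Lie algebra generated by finitely many ad-nilpotent elements, and let $S$ be the span of its sandwiches. Then $S$ is an ideal. If $\fg/S$ is finite dimensional, then so is $\fg$.
\end{proposition}

\noindent
{\bf Proof.} Let $x$ be one of the generators. A subspace stable under all automorphisms of $\fg$ is stable under $\exp(t\ad x)$ for all $t\in k$, and hence under $\ad x$. Any such subspace is therefore an ideal. This applies to $S$. It also applies to the span of the ad-nilpotent elements, which must then be all of $\fg$.

Suppose that $\dim\fg/S<\infty$. Then $\fg=P+S$, where $P$ is spanned by elements $x_1,\ldots,x_s$ with $(\ad x_i)^q=0$ for some $q$. Choose a finite-dimensional subspace $Q\subseteq S$ such that $P+Q$ contains $[P,P]$ and the generators of $\fg$. Put
$$Q_j=\sum_{i=0}^j(\ad P)^iQ\subseteq S.$$
Fix $j=sq$, and let $H$ be the subalgebra generated by $Q_j$. As $Q_j$ lies in the span of finitely many sandwiches, $H$ is finite dimensional by Theorem \ref{sandwich-thm}.

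We claim that $Q_{j+1}\subseteq H$. Let $z=\ad x_{i_1}\cdots\ad x_{i_{j+1}}\,y$ with $y\in Q$. Exchanging two adjacent operators changes $z$ by
$$D_1[x',D_2\,y]+D_1[y',D_2\,y],$$
where $x'\in P$, $y'\in Q$, and $D_1,D_2$ are products of operators $\ad x_i$ with $j-1$ factors in all. The first term is in $Q_j$. The second is in $[Q_j,Q_j]$, by the Leibniz rule. So modulo $H$ we may reorder the operators at will. Some $\ad x_i$ occurs at least $q$ times among them, and thus $z\in H$.

The claim gives $[P,Q_j]\subseteq H$, and so $[P,H]\subseteq H$. Hence $P+H$ is a subalgebra containing the generators, and $\fg=P+H$ is finite dimensional.\qed

\subsection{Nil Jordan algebras}

\begin{theorem}[Zelmanov]\label{nil-thm}
Let $J$ be a finitely generated unital Jordan algebra, and let $N$ be a subspace with $J=k1+N$. If there is an $m\geq1$ such that $a^m=0$ for all $a\in N$, then $J$ is finite dimensional.
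\end{theorem}

\noindent
{\bf Proof.} We use induction on $m$. The case $m=1$ is trivial, so let $m\geq2$.

Let $a_1,\ldots,a_r$ generate $J$. Since $[[e(a),f],e(b)]=2e(ab)$, the subalgebra of $\fG$ generated by $e,f,e(a_1),\ldots,e(a_r)$ contains $\fG_1$. By (\ref{generation}), it is all of $\fG$. These generators are ad-nilpotent, so Proposition \ref{extension-prop} applies to $\fG$. Let $S$ be the ideal spanned by the sandwiches.

Let $a\in N$ and $c=a^{m-1}$. We show that $e(c)$ is a sandwich. For $b\in N$ and $t\in k$, write $(a+tb)^{m-1}=c+tc'+\cdots$. The product of this element with $a+tb$ is zero. Its square is also zero, because $2m-2\geq m$. Comparing coefficients of $1$ and $t$, we get
$$cb+ac'=0,\qquad c^2=0,\qquad cc'=0.$$
The multiplications by $a$ and $c$ commute, so
$$c(cb)=-c(ac')=-a(cc')=0.$$
The equality $c(cb)=0$ holds for $b=1$ too, and hence for all $b\in J$. Now $(\ad e(c))^2$ kills $\fG_0\oplus\fG_1$ because of the grading, while (R1) and (R2) give
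$$(\ad e(c))^2f(b)=2e\big(c^2b-2c(cb)\big)=0.$$
So $e(c)$ is a sandwich.

The space $K=\{a\in J:e(a)\in S\}$ is an ideal of $J$, since $[h(b),e(a)]=2e(ab)$. We have just seen that it contains $a^{m-1}$ for every $a\in N$. By induction, $J/K$ is finite dimensional. This means that $\fG_1$ has finite-dimensional image in $\fG/S$, so $\fG/S$ is finite dimensional by (\ref{generation}). By Proposition \ref{extension-prop}, $\fG$ is finite dimensional, and so is $J\cong\fG_1$.\qed

\section{Weyl modules for finite-dimensional dominant $J$-spaces}

In this section, $J=\bigoplus_{i\geq0}J_i$ is a finitely generated graded Jordan algebra with $J_0=k1$, and $J^+=\bigoplus_{i\geq1}J_i$.

\begin{theorem}\label{weyl-thm}
Let $(M,\rho)$ be a $\Z$-graded dominant $J$-space of level $n$. Then $\Delta(M)$ is finite dimensional if and only if $M$ is.
\end{theorem}

\noindent
{\bf Proof.} One implication holds because $M=\Delta(M)_n$. For the other, assume that $\dim M<\infty$, and let
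$$I=\{c\in J\,:\,f(c)M=0\hbox{ in }\Delta(M)\}.$$
This is an ideal of $J$, since $2f(bc)v=f(c)\rho(b)v-h(b)f(c)v$ for all $v\in M$.

As $M$ has only finitely many nonzero graded components, there is a $d\geq1$ with $\rho(J_i)=0$ for all $i\geq d$. Let $b\in J^+$ and $a=b^d$. Then $\rho(a^i)=0$ for all $i\geq1$. Since $f^{n+1}M=0$ in $\Delta(M)$, formula (\ref{merge}) gives $a^n\in I$. Thus $b^{dn+1}\in I$ for every $b\in J^+$. By Theorem \ref{nil-thm}, applied with $N$ the image of $J^+$, the algebra $J/I$ is finite dimensional.

Finally, $\Delta(M)=\sum_{\ell=0}^n\fG_{-1}^{\,\ell}M$ and $\fG_{-1}$ is abelian, so $f(c)$ acts as zero on $\Delta(M)$ for every $c\in I$. Therefore $\Delta(M)$ is a quotient of the finite-dimensional space $\bigoplus_{\ell=0}^nS^\ell(J/I)\otimes M$.\qed

\begin{remark}\label{converse}{\em
Conversely, Theorem \ref{weyl-thm} implies Theorem \ref{nil-thm} for graded $J$ and $N=J^+$. Suppose that $b^n=0$ for all $b\in J^+$. Let $M=kv$ be the $J$-space with $\rho(1)=n$ and $\rho(J^+)=0$. In $V(M)$ we have $ef^{n+1}v=0$, and (\ref{merge}) gives $e(b)^nf^{n+1}v=0$ for all $b\in J^+$. Since $\fG_1$ is abelian, $\fG_1^{\,n}f^{n+1}v=0$. The submodule $Z$ in the proof of Theorem \ref{dominance-thm} therefore has no weight $\geq n-2$. So $M$ is dominant and $\Delta(M)_{n-2}\cong J$.}
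\end{remark}

\end{document}
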